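\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[A short proof of finite decomposition rank]{A short proof of finite decomposition rank for virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Eckhardt, Gillaspy and McKenney proved that $\dr(C^*(G))\leq 2\cdot h(G)!-1$ for every finitely generated virtually nilpotent group $G$ of Hirsch length $h(G)$. We give a short proof, which yields the better bound $2^{h(G)}-1$. The powers of a single group element supply Rokhlin towers for a nilpotent subgroup, and a direct argument carries comparison of positive elements across the finite extension.
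\end{abstract}
\maketitle

\section{Introduction}

Decomposition rank \cite{KW} and nuclear dimension \cite{WZ} are the noncommutative covering dimensions that govern the classification of simple nuclear C*-algebras. The main source of group C*-algebras with finite decomposition rank is a theorem of Eckhardt, Gillaspy and McKenney \cite{EGM}: if $G$ is finitely generated and virtually nilpotent, with Hirsch length $h(G)$, then $\dr(C^*(G))\leq 2\cdot h(G)!-1$. The purpose of this paper is to simplify its proof. The argument (Theorem \ref{thm:main}) in fact gives
\[
\dr(C^*(G))\leq 2^{h(G)}-1\leq 2\cdot h(G)!-1 .
\]

We first recall the earlier work. Carri\'on \cite{Carrion} bounded the decomposition rank of a continuous field in terms of its base and fibers, and applied this to two-step nilpotent groups. Eckhardt \cite{Eck} proved that representations of nilpotent groups are quasidiagonal, and Eckhardt and McKenney \cite{EM} obtained finite nuclear dimension for finitely generated nilpotent groups. The proof in \cite{EGM} starts from these results and from theorems of Howe, Kaniuth, Moore--Rosenberg and Poguntke on primitive ideals. It passes from a nilpotent subgroup to $G$ by a second induction, on the index, which separates strongly outer actions from weakly inner ones. This uses the $\mathcal Z$-stability theorems of Winter \cite{Winter} and of Matui and Sato \cite{MSouter}, and a proof that the weakly inner actions which occur are inner. The later extensions to twisted algebras \cite{BEV} and, for nuclear dimension, to virtually polycyclic groups \cite{EW} build on \cite{EM,EGM}. Finite extensions can now also be treated by quoting Szab\'o's theorem on equivariant $\mathcal Z$-stability \cite{Szabo}, as Omland does in \cite{Omland}, but that theorem is itself a substantial one.

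We keep the outline of \cite{EM,EGM}, an induction on Hirsch length through fields of C*-algebras that ends at simple algebras with a unique trace. There we apply Matui and Sato's general bound on decomposition rank (Theorem \ref{thm:MS}). This is a deep result, and \cite{EGM} relies on it too, in the sharper form of \cite{BBSTWW}. Most of the work in \cite{Eck,EM,EGM} goes into checking its hypotheses, and this is the part we replace. We assume nothing from those papers or from the theory of primitive ideals of nilpotent groups, and we never need to decide whether an automorphism is outer.

The paper is arranged as follows. Section \ref{sec:prelim} states the results we quote. Section \ref{sec:structure} describes the fields and their simple pieces, and Section \ref{sec:qd} deduces quasidiagonality from residual finiteness. Both sections adapt familiar arguments. The two main shortcuts come next. In Section \ref{sec:nil}, one element of the second center of a nilpotent group produces explicit Rokhlin towers, and hence finite nuclear dimension. In Section \ref{sec:dr}, the Pimsner--Popa inequality turns this into strict comparison for a finite extension, and the theorem follows.

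\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}
A \textbf{trace} is a tracial state. We write $[x,g]=xgx^{-1}g^{-1}$, and $\{e\}=Z_0(N)\leq Z_1(N)=Z(N)\leq Z_2(N)\leq\cdots$ for the upper central series of a group $N$.

The group theory we need is in \cite[Chapter 1]{Segal}. Finitely generated virtually nilpotent groups form a class closed under subgroups and quotients. Each is residually finite and has a torsion free nilpotent normal subgroup of finite index. The Hirsch length $h$ is additive in extensions, vanishes exactly on finite groups, and satisfies $h(\Z)=1$. The upper central factors of a torsion free nilpotent group are torsion free.

\begin{definition}
A \textbf{triple} $(G,K,\gamma)$ consists of a finitely generated virtually nilpotent group $G$, a subgroup $K\nor G$, and a homomorphism $\gamma:K\to\T$ that is invariant under conjugation by $G$. We let $C^*_\gamma(G)$ be the universal C*-algebra generated by a unitary representation $g\mapsto u_g$ of $G$ with $u_g=\gamma(g)1$ for $g\in K$.
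\end{definition}

For $K=\{e\}$ this is $C^*(G)$. Dividing $G$ and $K$ by $\ker\gamma$ changes neither $C^*_\gamma(G)$ nor $G/K$. So we may always assume that $\gamma$ is injective, in which case $K$ is central.

\subsection{Consequences of amenability}\label{sec:amen}
A choice of coset representatives identifies $C^*_\gamma(G)$ with a full twisted group C*-algebra of the amenable group $G/K$. It is nuclear, and it agrees with the reduced one \cite[Theorem 3.11]{PR}. Hence it has a \emph{faithful} trace $\tau$ with $\tau(u_g)=0$ for $g\notin K$. For $K\leq H\leq G$ we therefore have $C^*_\gamma(H)\subseteq C^*_\gamma(G)$. Compression to $L^2(C^*_\gamma(H),\tau)$ gives a $\tau$-preserving conditional expectation onto $C^*_\gamma(H)$ that kills $u_g$ for $g\notin H$.

Every nonzero quotient of $C^*_\gamma(G)$ has a trace, because the conjugation action of the amenable group $G$ on its state space has a fixed point. As $\tau$ is faithful, it follows that \emph{a direct summand of $C^*_\gamma(G)$ with only one trace is simple} (cf.~\cite{Murphy}).

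\subsection{Quasidiagonality, decomposition rank and comparison}
A separable C*-algebra is \textbf{quasidiagonal} if it has a sequence of completely positive contractive (c.p.c.) maps into matrix algebras that is asymptotically multiplicative and asymptotically isometric \cite[Chapter 7]{BO}. This property passes to subalgebras.

One has $\dr(A)\leq d$ if the identity of $A$ is a point-norm limit of compositions of c.p.c.\ maps $A\xrightarrow{\psi}F_0\oplus\dots\oplus F_d\xrightarrow{\phi}A$, with each $F_i$ finite dimensional and each $\phi|_{F_i}$ of order zero. Decomposition rank does not increase under quotients or matrix amplification, and that of a finite direct sum is the maximum over the summands \cite[Section 3]{KW}. It dominates the nuclear dimension $\dn$ \cite{WZ}.

If $C(X)$ is a unital central subalgebra of $A$, the \textbf{fiber} $A_x$ is the quotient of $A$ by the ideal generated by $C_0(X\setminus\{x\})$. For $a\in A$ the function $x\mapsto\|a_x\|$ is upper semicontinuous with supremum $\|a\|$. We recall the proof of Carri\'on's lemma to show that no further continuity is needed.

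\begin{lemma}[{\cite[Lemma 3.1]{Carrion}}]\label{lem:Carrion}
In this setting, if $\dim X\leq r$ and $\dr(A_x)\leq d$ for all $x$, then $\dr(A)+1\leq(r+1)(d+1)$.
\end{lemma}
\begin{proof}
Fix a finite set $S\subseteq A$ and $\eps>0$. For each $x$ choose maps $\psi_x,\phi_x$ for $A_x$ as above, with error less than $\eps$ on the image of $S$. Regard $\psi_x$ as defined on $A$, and lift the $d+1$ order zero pieces of $\phi_x$ to order zero maps into $A$, using projectivity of cones over finite dimensional algebras \cite{Loring}. For $y$ in a neighborhood $U_x$ of $x$ we have $\|\phi_x(1)_y\|<1+\eps$ and $\|(\phi_x\psi_x(a)-a)_y\|<\eps$ for $a\in S$. Choose a finite partition of unity $(\theta_j)$, with $\theta_j$ supported in some $U_{x_j}$, that splits into $r+1$ orthogonal families. Put $\psi=\bigoplus_j\psi_{x_j}$ and $\phi=\sum_j\theta_j\phi_{x_j}$. Then $\phi$ has $(r+1)(d+1)$ order zero pieces, $\|\phi\|\leq1+\eps$, and $\|\phi\psi(a)-a\|\leq\eps$ on $S$. Finally divide $\phi$ by $1+\eps$.
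\end{proof}

For positive matrices $a,b$ over $A$, write $a\precsim b$ if $x_j^*bx_j\to a$ for some matrices $x_j$ over $A$. Recall that $a\leq b$ implies $a\precsim b$, that $a+b\precsim a\oplus b$, and that $a\precsim b$ as soon as $(a-\eps)_+\precsim b$ for all $\eps>0$. Moreover
\begin{equation}\label{eq:pos}
s=s^*,\quad s\leq b\quad\Longrightarrow\quad s_+\precsim b,
\end{equation}
because $s_+\precsim s_+^3=s_+ss_+\leq s_+bs_+$. We extend a trace $\tau$ to matrices without normalizing, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$. A simple unital C*-algebra with unique trace $\tau$ has \textbf{strict comparison} if $d_\tau(a)<d_\tau(b)$ implies $a\precsim b$.

We quote three general theorems. The first is the case of Rokhlin dimension at most one, with single towers, of \cite[Theorem 4.1]{HWZ}.

\begin{theorem}[Hirshberg, Winter and Zacharias]\label{thm:HWZ}
Let $\alpha$ be an automorphism of a separable unital C*-algebra $D$ with $\dn(D)<\infty$. Suppose that for all $n\geq1$, $\eps>0$ and finite $S\subseteq D$ there are positive elements $x_k\in D$, $k\in\Z/2n\Z$, with sum $1$, such that
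\begin{enumerate}
\item $x_kx_l=0$ whenever $k\neq l$ have the same parity;
\item $\|\alpha(x_k)-x_{k+2}\|<\eps$ and $\|x_ka-ax_k\|<\eps$ for all $k$ and all $a\in S$.
\end{enumerate}
Then $\dn(D\rtimes_\alpha\Z)<\infty$.
\end{theorem}

The second is \cite[Theorem 1 and Lemma 1]{Robert}, with quasitraces replaced by traces as \cite{Haagerup} allows.

\begin{theorem}[Robert]\label{thm:Robert}
Let $B$ be a simple unital C*-algebra with unique trace $\tau$ and $\dn(B)<n$. If $a,b$ are positive matrices over $B$ with $d_\tau(a)<d_\tau(b)$, then $a\precsim b^{\oplus n}$.
\end{theorem}

\begin{theorem}[{Matui and Sato \cite[Theorem 1.1]{MS}}]\label{thm:MS}
If $A$ is a unital, separable, simple, nuclear, quasidiagonal C*-algebra with a unique trace and strict comparison, then $\dr(A)\leq3$.
\end{theorem}

\section{The structure of $C^*_\gamma(G)$}\label{sec:structure}

\begin{definition}[Standing notation]\label{def:setup}
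Let $(G,K,\gamma)$ be a triple with $\gamma$ injective. Choose $K\leq N\nor G$ of finite index $m$ with $N/K$ torsion free and nilpotent. Since $K$ is central, $N$ is nilpotent and $Z(N)/K\cong\Z^r$ for some $r\geq0$. Put
\[
A=C^*_\gamma(G),\qquad B=C^*_\gamma(N),
\]
and let $E:A\to B$ be the conditional expectation of Section \ref{sec:amen}.
\end{definition}

\subsection{Field structure}
When $r>0$, the next proposition lowers the Hirsch length. It is a form of the decomposition in \cite[Section 3.1]{EGM}. Only an upper bound is needed, so the fibers do not have to be identified exactly.

\begin{proposition}\label{prop:field}
In the notation of Definition \ref{def:setup}, suppose that $\dr(C^*_\eta(H))\leq d$ for every triple $(H,Z(N),\eta)$ with $N\leq H\leq G$. Then $\dr(A)+1\leq(r+1)(d+1)$.
\end{proposition}
\begin{proof}
We have $C^*_\gamma(Z(N))=C(Y)$, where $Y\cong\T^r$ is the space of characters of $Z(N)$ extending $\gamma$. The group $G$ acts on $Y$ through the finite group $G/N$, so $X=Y/G$ has dimension $r$ \cite[\S1.12]{Engelking}. The algebra $C(X)\subseteq C(Y)$ of invariant functions is central in $A$.

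Fix an orbit $x\subseteq Y$. The map $C(Y)\to A_x$ factors through restriction to $x$. This gives projections $q_\eta\in A_x$, $\eta\in x$, with sum $1$, such that $u_zq_\eta=\eta(z)q_\eta$ for $z\in Z(N)$ and $u_gq_\eta u_g^*=q_{g\eta}$ for $g\in G$. They are mutually equivalent, so $A_x\cong M_{|x|}(q_\eta A_xq_\eta)$ for any $\eta\in x$. Let $H\geq N$ be the stabilizer of $\eta$. Then $q_\eta u_gq_\eta=0$ for $g\notin H$, so the corner is generated by the representation $g\mapsto u_gq_\eta$ of $H$. It is therefore a quotient of $C^*_\eta(H)$. Thus $\dr(A_x)\leq d$, and Lemma \ref{lem:Carrion} applies.
\end{proof}

\subsection{Traces and ideals}
The link between $A$ and $B$ is the inequality of Pimsner and Popa \cite{PP}:
\begin{equation}\label{eq:PP}
a\leq mE(a)\qquad(a\in A_+).
\end{equation}
To check it, take coset representatives $g_1,\dots,g_m$ for $G/N$. The sums $y=\sum_iy_i$ with $y_i\in u_{g_i}B$ are dense in $A$, and $y^*y\leq m\sum_iy_i^*y_i=mE(y^*y)$.

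The first assertion below is classical, as is its proof (cf.~\cite{Howe,CM}). The second takes the place of \cite[Proposition 4.4]{EGM}.

\begin{proposition}\label{prop:simple}
In the notation of Definition \ref{def:setup}, suppose that $Z(N)=K$. Then $B$ is simple with a unique trace, and $A$ is a finite direct sum of simple C*-algebras, each with a unique trace.
\end{proposition}
\begin{proof}
We use the following observation twice. If a trace $\rho$ takes one value on infinitely many unitaries that are orthogonal in $L^2(\rho)$, then that value is $0$, by Bessel's inequality for the vector $1$.

Let $\rho$ be a trace on $B$, and write $Z_i=Z_i(N)$. We show by induction on $i\geq1$ that $\rho(u_g)=0$ for $g\in Z_{i+1}\setminus Z_i$. Choose $x\in N$ with $[x,g]\in Z_i\setminus Z_{i-1}$. If $i=1$, then $u_xu_gu_x^*=\gamma([x,g])u_g$ and $\gamma([x,g])\neq1$, so $\rho(u_g)=0$. If $i\geq2$, the conjugates $g_k=x^kgx^{-k}$ satisfy $g_j^{-1}g_k\equiv[x,g]^{k-j}$ modulo $Z_{i-1}$. The group $Z_i/Z_{i-1}$ is an upper central factor of $N/K$, hence torsion free, so $g_j^{-1}g_k\in Z_i\setminus Z_{i-1}$ for $j\neq k$. By induction the $u_{g_k}$ are orthogonal, and $\rho(u_g)=0$. Thus $\rho=\tau|_B$, and $B$ is simple by Section \ref{sec:amen}.

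If $a\in A_+$ is central, then $E(a)$ is central in $B$, so $E(a)=\tau(a)1$ and $\|a\|\leq m\tau(a)$ by \eqref{eq:PP}. Hence the center of $A$ contains at most $m$ pairwise orthogonal positive elements of norm one, and it is finite dimensional.

Next, a trace $\rho$ on $A$ is determined by its restriction to the center. Indeed, let $g\in G$. If $gK$ has infinitely many conjugates in $G/K$, then some coset of $N$ contains infinitely many conjugates of $g$ that are distinct modulo $K$. The corresponding unitaries are orthogonal because $\rho|_B=\tau|_B$, so $\rho(u_g)=0$. Otherwise the $G$-conjugates of $u_g$ span a finite dimensional space. Their closed convex hull is then compact, so by amenability it contains a $G$-fixed element $a$. This element is central, does not depend on $\rho$, and satisfies $\rho(u_g)=\rho(a)$.

So for each minimal central projection $p$, the summand $pA$ has exactly one trace. It is simple by Section \ref{sec:amen}.
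\end{proof}

\section{Quasidiagonality}\label{sec:qd}

We need quasidiagonality only for $A$ itself, rather than for all its quotients as in \cite{Eck,EGM}. For this the usual argument for residually finite amenable groups suffices, once $\gamma$ is approximated by characters of finite order (cf.~\cite{Eck}).

\begin{proposition}\label{prop:qd}
The algebra $A$ of Definition \ref{def:setup} is quasidiagonal.
\end{proposition}
\begin{proof}
Since $K$ is finitely generated and abelian, $\gamma$ is a pointwise limit of characters $\gamma_n$ with finite range. Let $e\in S_1\subseteq S_2\subseteq\cdots$ be finite sets with union $G$. The image of $S_nK$ in the residually finite group $G/\ker\gamma_n$ is finite, so it maps injectively into some finite quotient $G_n$ of that group. In particular $\gamma_n$ descends to the image of $K$, a central subgroup of $G_n$. Inducing this character to $G_n$ gives a representation $\pi_n:G\to U(k_n)$ with
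\[
\pi_n(g)=\gamma_n(g)1\quad(g\in K),\qquad \operatorname{tr}\pi_n(g)=0\quad(g\in S_n\setminus K).
\]
By the first equation, $(\pi_n)$ defines a $*$-homomorphism $\pi:A\to\prod M_{k_n}/\bigoplus M_{k_n}$. By the second, the faithful trace $\tau$ is the composition of $\pi$ with an ultralimit of the normalized matrix traces, so $\pi$ is injective. As $A$ is nuclear, the Choi--Effros theorem \cite[Theorem C.3]{BO} gives a c.p.c.\ lift of $\pi$. Its coordinates are asymptotically multiplicative. They are asymptotically isometric because the same reasoning applies to every subsequence of $(\pi_n)$.
\end{proof}

\section{Rokhlin towers for nilpotent groups}\label{sec:nil}

The towers below are modeled on those for irrational rotations of the circle in \cite[Section 6]{HWZ}.

\begin{proposition}\label{prop:Rokhlin}
In the notation of Definition \ref{def:setup}, suppose that $Z(N)=K\neq N$. There is a subgroup $K\subsetneq L\nor N$ with $N/L\cong\Z$ such that $\dn(C^*_\gamma(L))<\infty$ implies $\dn(B)<\infty$.
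\end{proposition}
\begin{proof}
Choose $z\in Z_2(N)\setminus K$ and put $\chi(g)=\gamma([g,z])$ for $g\in N$. Then
\begin{equation}\label{eq:eigen}
u_gu_z^ku_g^*=\chi(g)^ku_z^k\qquad(g\in N,\ k\in\Z),
\end{equation}
so $\chi:N\to\T$ is a homomorphism, trivial on $K$ and on $z$. If $\chi^k=1$, then $\gamma([g,z^k])=1$ for all $g\in N$. This gives $z^k\in Z(N)=K$, and so $k=0$ because $N/K$ is torsion free. Therefore the finitely generated abelian group $\Gamma=\chi(N)\subseteq\T$ is infinite, and there is a surjective homomorphism $\ell:\Gamma\to\Z$.

Let $L=\ker(\ell\circ\chi)$, which contains $K$ and $z$, and pick $s\in N$ with $\ell(\chi(s))=1$. Then $N=L\rtimes\langle s\rangle$. By the universal properties, $B=D\rtimes_\alpha\Z$ with $D=C^*_\gamma(L)$ and $\alpha=\operatorname{Ad}u_s$.

Fix $n\geq1$ and let $\zeta=\exp(\pi i/n)$. The characters $\lambda\mapsto\lambda^k$, $k\in\Z$, separate the points of the discrete group $\Gamma$, so they form a dense subgroup of its dual. Hence there are integers $k_j$ with $\lambda^{k_j}\to\zeta^{2\ell(\lambda)}$ for all $\lambda\in\Gamma$. By \eqref{eq:eigen}, the unitaries $w_j=u_z^{k_j}\in D$ satisfy
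\[
\|w_ja-aw_j\|\to0\quad(a\in D),\qquad\|\alpha(w_j)-\zeta^2w_j\|\to0 .
\]
For $k\in\Z/2n\Z$ let $f_k\in C(\T)$ equal $1$ at $\zeta^{-k}$, vanish at the other powers of $\zeta$, and be linear in the angle between consecutive powers. These functions sum to $1$, distinct ones of the same parity are orthogonal, and $f_k(\zeta^2\lambda)=f_{k+2}(\lambda)$. So, given $\eps$ and $S$, the elements $x_k=f_k(w_j)$ satisfy the conditions of Theorem \ref{thm:HWZ} for large $j$.
\end{proof}

\section{Finite decomposition rank for virtually nilpotent groups}\label{sec:dr}

It remains to pass from $B$ to $A$, and this step involves no groups. We compare two elements in the von Neumann algebra and then absorb an error of small trace, a strategy familiar from \cite{KR,MS}. The point is that the error can be dominated by an element of the subalgebra, where Theorem \ref{thm:Robert} is available.

\begin{proposition}\label{prop:comparison}
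Let $Q\subseteq P$ be a unital inclusion of simple C*-algebras, each with a unique trace, both denoted $\rho$. Suppose that $Q$ is infinite dimensional and $\dn(Q)<\infty$. Suppose also that for some constant $m$, every $v\in P_+$ is dominated by some $f\in Q_+$ with $\rho(f)\leq m\rho(v)$. Then $P$ has strict comparison.
\end{proposition}
\begin{proof}
Let $a,b\in M_k(P)_+$ with $d_\rho(a)<d_\rho(b)$. Let $\eps>0$ and $n=\dn(Q)+1$. Since $Q$ contains infinitely many pairwise orthogonal nonzero positive elements, it contains a nonzero positive contraction $c$ with $d_\rho(a)+n\,d_\rho(c)<d_\rho(b)$. Put $l=k+n$, and regard both $y=a\oplus c^{\oplus n}$ and $b$ as elements of $M_l(P)$.

By uniqueness of the trace, $M_l(\pi_\rho(P)'')$ is a finite factor. As $d_\rho(y)<d_\rho(b)$, it contains a partial isometry $w$ from the support of $y$ into the support of $b$. The elements $x_t=(b+t)^{-1/2}wy^{1/2}$ satisfy $x_t^*bx_t\to y$ strongly as $t\downarrow0$. By Kaplansky's density theorem we can therefore find $x\in M_l(P)$ for which $v=|y-x^*bx|$ has arbitrarily small trace. Like any positive $l\times l$ matrix, $v$ satisfies $v\leq l\operatorname{diag}(v_{11},\dots,v_{ll})$. Applying the hypothesis to $l\sum_iv_{ii}$ gives $f\in Q_+$ with $v\leq f^{\oplus l}$ and $\rho(f)\leq ml\rho(v)$. So we can arrange that
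\begin{equation}\label{eq:error}
y-f^{\oplus l}\leq x^*bx\qquad\text{and}\qquad(1+k/\eps)\rho(f)<\rho(c).
\end{equation}

Put $a'=(a-f^{\oplus k})_+$, $c'=(c-f)_+$ and $f'=((f-\eps)_+)^{\oplus k}$. By \eqref{eq:pos} and \eqref{eq:error} we have $a'\oplus(c')^{\oplus n}\precsim b$. Both $f'$ and $c'$ are matrices over $Q$, and $c'$ is a contraction, so
\[
d_\rho(f')\leq k\rho(f)/\eps<\rho(c-f)\leq\rho(c')\leq d_\rho(c').
\]
Theorem \ref{thm:Robert} gives $f'\precsim(c')^{\oplus n}$. Since $a-\eps\leq a'+f'$, another use of \eqref{eq:pos} yields
\[
(a-\eps)_+\precsim a'\oplus f'\precsim a'\oplus(c')^{\oplus n}\precsim b .
\]
As $\eps$ was arbitrary, $a\precsim b$.
\end{proof}

\begin{theorem}\label{thm:main}
For every triple $(G,K,\gamma)$ we have $\dr(C^*_\gamma(G))\leq2^{h(G/K)}-1$. In particular, every finitely generated virtually nilpotent group $G$ satisfies
\[
\dr(C^*(G))\leq2^{h(G)}-1\leq2\cdot h(G)!-1 .
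\]
\end{theorem}
\begin{proof}
We induct on $h=h(G/K)$. For $h=0$ the algebra is finite dimensional. Let $h\geq1$, assume that $\gamma$ is injective, and use the notation of Definition \ref{def:setup}.

Suppose that $r\geq1$. Each triple in Proposition \ref{prop:field} has $h(H/Z(N))=h-r$, so that proposition and the induction hypothesis give
\[
\dr(A)+1\leq(r+1)2^{h-r}\leq2^h .
\]

Suppose that $r=0$, so that $Z(N)=K\neq N$. Take $L$ from Proposition \ref{prop:Rokhlin}. Then $h(L/K)=h-1$, and $L/K$ is nontrivial and torsion free, so $h\geq2$. By induction $C^*_\gamma(L)$ has finite decomposition rank. Hence $\dn(B)<\infty$.

Let $P=pA$ be one of the simple summands of Proposition \ref{prop:simple}, with unique trace $\rho=\tau(p)^{-1}\tau|_P$, and let $Q=pB$. Since $B$ is simple with a unique trace, $b\mapsto pb$ is an isomorphism from $B$ onto $Q$ and $\rho(pb)=\tau(b)$. The algebra $Q$ is infinite dimensional because $N/K$ is infinite. For $v\in P_+$, the element $f=mpE(v)\in Q_+$ dominates $v$ by \eqref{eq:PP}, and $\rho(f)=m\tau(v)\leq m\rho(v)$. So $P$ has strict comparison by Proposition \ref{prop:comparison}. It is separable and nuclear, and it is quasidiagonal by Proposition \ref{prop:qd}. Theorem \ref{thm:MS} gives $\dr(P)\leq3$ for each summand, so $\dr(A)\leq3\leq2^h-1$.

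For the last assertion take $K=\{e\}$ and note that $2^{h-1}\leq h!$ for all $h\geq0$.
\end{proof}

\section{Questions and comments}

\begin{remark}
For finitely generated virtually nilpotent $G$, two intermediate results of \cite{EGM} now become consequences. First, $C^*(G)$ is strongly quasidiagonal by Theorem \ref{thm:main} and \cite[Theorem 5.3]{KW}. Second, every irreducible representation of $A$ factors through one of the fibers in the proof of Proposition \ref{prop:field}. By induction, each primitive quotient of $C^*(G)$ is a matrix algebra over one of the summands in Proposition \ref{prop:simple}, for some triple. It is thus simple with a unique trace. It is either a full matrix algebra or, by \cite[Corollary 1.2]{MS}, quasidiagonal and $\mathcal Z$-stable. In the latter case \cite[Theorem 7.5]{BBSTWW} shows that its decomposition rank is at most $1$.
\end{remark}

\begin{remark}
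The bound $2^{h(G)}-1$ also holds for every twisted group C*-algebra $C^*(G,\sigma)$ of such a group. The canonical unitaries attached to a finite generating set of $G$ generate a central extension $\widetilde G$ of $G$ by a subgroup $K\leq\T$. If $\gamma$ is the inclusion of $K$ in $\T$, then $(\widetilde G,K,\gamma)$ is a triple and $C^*(G,\sigma)$ is a quotient of $C^*_\gamma(\widetilde G)$.
\end{remark}

The exponential growth of our bound comes only from repeated use of Lemma \ref{lem:Carrion}.

\begin{question}
Is $\dr(C^*(G))\leq h(G)$ for every finitely generated virtually nilpotent group $G$?
\end{question}

\end{document}
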